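\documentclass[aps,prc,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\def\fic{\text{fic}}
\def\II{\text{II}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact range of the elementarity of composite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ``elementarity'' $Z$ of an $s$-wave state depends on the choice of
the elementary field. We determine the whole extent of this dependence
for a relativistic amplitude with a general left-hand cut and
inelasticity. For canonical fields whose form factor obeys a dispersion
relation, $Z$ of a bound state fills exactly the interval
$0\le Z\le 1-X$. The number $X$ is given by the pole, its residue and
the $N/D$ kernel of the left-hand cut. For a resonance the complex $Z$
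fills an ellipse, fixed by the same data, with a focus at the origin.
For a regular phase shift, $Z=0$ is unavoidable if and only if the
amplitude is elastic at all energies and has no excess phase in
Levinson's theorem. The Weinberg-Tomozawa amplitude is not of this kind,
and the linear sigma model attains its largest $Z$. Multipole cut-offs
widen the interval by a calculable amount, and complete arbitrariness
returns in the limit of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

Many of the hadrons discovered in the last two decades lie close to a
two-hadron threshold and are candidates for hadronic
molecules~\cite{Guo,Hanhart}. A molecular component mixes with any
compact component of the same quantum numbers, so that a quantitative
measure of the two is needed. The usual measure is the wave function
renormalization constant $Z$ of an elementary field, the
``elementarity.'' It was introduced in the 1960s together with the
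condition $Z=0$ for composite particles~\cite{Vaughn,Weinberg,Lurie},
and has since been continued to the complex poles of
resonances~\cite{HJH,SHJ,GuoOller}.

The constant $Z$ is not fixed by the scattering amplitude. Nagahiro and
Hosaka~\cite{NH} showed that a state generated by the Weinberg-Tomozawa
(WT) interaction can be written as a Yukawa particle with an infinite
bare mass and $Z=0$. They found other values in other representations of
the same amplitude, and concluded that $Z$ is arbitrary. The present
understanding is that $Z$ becomes model independent only in the
weak-binding limit, up to range corrections~\cite{KH}. These corrections
have been studied in Refs.~\cite{Oller,Bruns,Li,Albaladejo}. In
particular, Li {\it et al.}~\cite{Li} obtained a phase-shift formula
which keeps $Z$ between zero and one, at the price of neglecting the
nonpole term of the Low equation. A nearby left-hand cut is a further
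obstacle, and was one reason for not applying the criterion in a recent
analysis of the $H$ dibaryon~\cite{Rodas}.

In a local field theory, on the other hand, analyticity and unitarity
are known to restrict propagators and couplings~\cite{GI,DFH}. The work
closest to ours is that of Baluni and Broadhurst~\cite{BB}, who bounded
$Z$ of the nucleon from above by using the $\pi N$ coupling and the
phase shifts in the elastic region. The same kind of positivity
underlies the form factor bootstrap~\cite{KKP}. To our knowledge, the
exact set of values of $Z$ compatible with a general amplitude has not
been found, either for bound states or for resonances.

In this article we find this set. We show that the amplitude by itself
defines a ``two-particle subspace,'' to which every local canonical
field is orthogonal. The projection of a bound state on this subspace is
a model-independent compositeness $X$, and the allowed values are
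precisely $0\le Z\le1-X$. We express $X$ through the left-hand cut,
without a weak-binding expansion or a separable approximation. For a
resonance the same construction gives an ellipse in the complex $Z$
plane.

We also obtain a necessary and sufficient condition for $Z=0$ to hold
for every field. It separates the constant interaction from the WT
interaction, which appeared on the same footing in Ref.~\cite{NH}.
The arbitrariness found there is recovered, in a controlled way, when
cut-off singularities are allowed in the vertex.

The range of $Z$ is derived in Sec.~\ref{sec:bound} for bound states and
in Sec.~\ref{sec:res} for resonant and virtual states. The condition
$Z=0$ is the subject of Sec.~\ref{sec:zero}. In Sec.~\ref{sec:multi} we
apply the results to the sigma model and to cut-offs, and in
Sec.~\ref{sec:weak} to weakly bound systems.
Section~\ref{sec:summary} contains a summary.

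\section{The range of $Z$ for bound states}
\label{sec:bound}

\subsection{A brief review of the Yukawa model; no left-hand cut}

Let two spinless particles form the lightest channel with given quantum
numbers. We denote the threshold by $s_0$, the center-of-mass momentum
by $q$, and write
\begin{equation}
 \rho(s)=\frac{q}{8\pi\sqrt s}\ ,\qquad
 [dx]\equiv\frac{\rho(x)\,dx}{\pi}\ .
\end{equation}
For identical particles $\rho$ carries a factor $1/2$. Integrals run
over the cut $x>s_0$ unless otherwise stated. The sum of the $s$-channel
loops with an interaction $v(s)$ is
\begin{equation}
 T=\frac1{v^{-1}-G}\ ,\quad
 G(s)=a+\int[dx]\Big(\frac1{s-x}+\frac1x\Big)\ ,
\label{eq:loop}
\end{equation}
where $a$ is a subtraction constant.

In a Yukawa model with a constant bare coupling $g_0$ one has
$T=g_0^2\Delta$, with the propagator $\Delta=(s-M_0^2-g_0^2G)^{-1}$. If
$T\simeq g^2/(s-\mu^2)$ at a pole, the residue of $\Delta$
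is~\cite{Weinberg,Lurie,HJH}
\begin{equation}
 Z=1-X_W\ ,\qquad X_W\equiv-g^2G'(\mu^2)\ .
\label{eq:XW}
\end{equation}
For a general amplitude $X_W$ can exceed one, as it does for the
deuteron, and Eq.~(\ref{eq:XW}) then loses its meaning.

Three properties of this model do not rely on its details. The
propagator has a spectral representation of total weight one. The form
factor $F=g_0\Delta$ is constrained by unitarity. Finally, $F$ has no
left-hand cut. We take these properties as the definition of an
elementary field.

\subsection{Amplitude and elementary field; general form}

We consider an $s$-wave amplitude with
\begin{equation}
 S=1-2i\rho T=\eta e^{2i\delta}\ ,\qquad 0\le\eta\le1\ ,
\end{equation}
where $\eta=1$ in an elastic interval $s_0<s<s_1$. We assume that $T$ is
bounded on the cut, which excludes a pole exactly at the threshold.
There are finitely many bound-state poles at $\mu_b^2<s_0$, with
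residues $g_b^2>0$. Negative $\mu_b^2$ is allowed, so that the Landau
pole of Eq.~(\ref{eq:loop}) is included. We write $T=T_r+B$ with
\begin{equation}
 T_r(s)=\sum_b\frac{g_b^2}{s-\mu_b^2}
 +\frac s\pi\int\frac{\im T(x)\,dx}{x(x-s)}\ .
\label{eq:Tr}
\end{equation}
The function $B$ is the contribution of the left-hand singularities plus
a constant. It is real on the cut, and is assumed to be analytic near
it.

Let $\phi$ be a Hermitian scalar field with the propagator $\Delta$ and
the two-particle form factor $F$. We call it {\em admissible} if the
following conditions hold.
\begin{itemize}
\item[1)] {\em Canonical normalization.} The propagator is
\begin{equation}
 \Delta(s)=\sum_b\frac{z_b^2}{s-\mu_b^2}
 +\int\frac{r(x)[dx]+d\omega(x)}{s-x}\ ,
\end{equation}
with $\sum_bz_b^2+\int r[dx]+\int d\omega=1$. Here $z_b$ is real and
$Z_b=z_b^2$. The positive singular measure $d\omega$, supported on
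$x\ge s_1$, accounts for possible states decoupled from the channel.
\item[2)] {\em Unitarity.} Almost everywhere on the cut,
\begin{equation}
 \begin{pmatrix}1&S&F\\ S^*&1&F^*\\ F^*&F&r\end{pmatrix}\ge0\ ,
\label{eq:gram}
\end{equation}
and $r=|F|^2$ in the elastic interval.
\item[3)] {\em Locality.} The form factor obeys
\begin{equation}
 F(s)=\sum_b\frac{g_bz_b}{s-\mu_b^2}
 +\frac1\pi\int\frac{\im F(x)\,dx}{x-s}\ .
\label{eq:DR}
\end{equation}
\end{itemize}
The matrix (\ref{eq:gram}) consists of the scalar products of the
outgoing state, the incoming state and $\phi|0\rangle$ at a fixed
mass~\cite{KKP}. Condition 3) is the usual dispersion relation in the
absence of anomalous thresholds. Subtractions give nothing new:
conditions 1) and 2) make $F$ square integrable, which excludes an added
polynomial. A field whose renormalized spectral weight diverges has
$Z=0$ in the usual sense. We return to such fields in
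Sec.~\ref{sec:cutoff}.

\subsection{Two-particle subspace}

We first solve the unitarity condition. In the basis
$e^{i\delta}|\text{out}\rangle\pm e^{-i\delta}|\text{in}\rangle$ the
upper $2\times2$ block of Eq.~(\ref{eq:gram}) is diagonal. The
positivity then means that there is a real vector
$\Phi(x)=(\Phi_+,\Phi_-)$, with $\Phi_-=0$ where $\eta=1$, such that
\begin{gather}
 F=\epsilon\cdot\Phi\ ,\qquad |\Phi(x)|^2\le r(x)\ ,
\label{eq:Fphi}\\
 \epsilon=e^{i\delta}\Big(\sqrt{\tfrac{1+\eta}2}\ ,\
 i\sqrt{\tfrac{1-\eta}2}\Big)\ .\nonumber
\end{gather}
We introduce the real vectors $c=\re\epsilon$ and
$j=-\im\epsilon/\rho$. From $\epsilon^*\!\cdot\epsilon=1$ and
$\epsilon\cdot\epsilon=S$ we find
\begin{equation}
 c\cdot c=1+\rho\im T,\quad c\cdot j=\re T,\quad
 j\cdot j=-\frac{\im T}{\rho}.
\label{eq:cj}
\end{equation}
Both vectors are bounded, because $j\cdot j=|T|^2$ in the elastic
interval and $j\cdot j\le\rho^{-2}$ above it.

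A field is thus represented by a vector $\Phi=(z_b,\Phi(x))$ in the real
Hilbert space $\cE$ with the norm
\begin{equation}
 \|\Phi\|^2=\sum_bz_b^2+\int[dx]\,|\Phi(x)|^2\ ,
\end{equation}
and condition 1) gives $\|\Phi\|\le1$.

Next we turn to locality. Let $\cH$ be the space of real functions
$n(x)$ which are square integrable with $[dx]$. For $n\in\cH$ we define
a weighted loop function,
\begin{equation}
 G_n(s)=\int\frac{[dx]\,n(x)}{s-x}\ .
\end{equation}
On the cut $\im G_n=-\rho n$, and $\re G_n$ is the Hilbert transform of
$\rho n$. The Hilbert transform is bounded and antisymmetric on
$L^2(dx)$, and $\rho$ is bounded. Hence $n\mapsto\re G_n$ is a bounded
antisymmetric operator on $\cH$.

With $y=j\cdot\Phi=-\im F/\rho$, the integral in Eq.~(\ref{eq:DR}) is
$G_y(s)$. The imaginary part of that equation on the cut is an identity,
and its real part reads
\begin{equation}
 c\cdot\Phi(x)-\sum_b\frac{g_bz_b}{x-\mu_b^2}-\re G_y(x)=0\ .
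\label{eq:defect}
\end{equation}
We multiply the left-hand side by $n\in\cH$, integrate, and use the
antisymmetry. The result is $\langle Vn,\Phi\rangle$, where the bounded
operator $V:\cH\to\cE$ is
\begin{equation}
 Vn=\big(\,g_bG_n(\mu_b^2)\ ,\ n\,c+(\re G_n)\,j\,\big)\ .
\label{eq:V}
\end{equation}
Locality is therefore equivalent to the orthogonality of $\Phi$ to all
the vectors $Vn$. We call the closure of the set of these vectors the
{\em two-particle subspace}. Its projector is denoted by $P$, and its
orthogonal complement by $\cN$. They are built from the on-shell
amplitude alone.

Conversely, take any $\Phi\in\cN$ with $\|\Phi\|\le1$. Define $F$ by
Eq.~(\ref{eq:Fphi}), put $r=|\Phi(x)|^2$, and assign the weight
$1-\|\Phi\|^2$ to a decoupled state above $s_1$. Conditions 1)--3) are
then satisfied. Thus the vectors of admissible fields form exactly the
unit ball of $\cN$.

To compute $P$ we need the norm of $Vn$. In Appendix~\ref{sec:app} we
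show that the poles and the right-hand cut of $T$ cancel in this norm,
leaving
\begin{gather}
 V^\dagger V=1+\cK\ ,\label{eq:VV}\\
 (\cK n)(x)=\int[dx']\,\frac{B(x)-B(x')}{x-x'}\,n(x')\ .\nonumber
\end{gather}
This is the kernel of the elastic $N/D$ equation~\cite{ND}, although we
have not assumed elasticity. It is defined first for smooth $n$ of
compact support, and Eq.~(\ref{eq:VV}) shows that it extends to a
bounded operator with $1+\cK\ge0$. It follows that
\begin{equation}
 P=V(1+\cK)^{-1}V^\dagger\ .
\label{eq:P}
\end{equation}
If $1+\cK$ has no bounded inverse, this and the following formulas are
understood with $(1+\cK+\varepsilon)^{-1}$ and $\varepsilon\to+0$. The
limit in Eq.~(\ref{eq:P}) exists strongly by the spectral theorem.

\subsection{Allowed values of $Z$}
\label{sec:range}

Let $e\in\cE$ be the unit vector of one bound state, whose index we now
drop. For $\Phi\in\cN$ we have
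$z=\langle e,\Phi\rangle=\langle(1-P)e,\Phi\rangle$. As $\Phi$ runs over
the unit ball, $z^2$ takes every value from zero to
$\|(1-P)e\|^2=1-\langle e,Pe\rangle$, and no other. Equation
(\ref{eq:V}) gives $V^\dagger e=gw$, with $w(x)=1/(\mu^2-x)$.

We arrive at our first result. {\em The set of values of $Z$ over all
admissible fields is exactly}
\begin{equation}
 0\le Z\le1-X\ ,\qquad X=g^2\langle w,(1+\cK)^{-1}w\rangle\ .
\label{eq:main}
\end{equation}
When the integral equation $(1+\cK)n=w$ is solvable, $X=g^2G_n(\mu^2)$.
In all cases
\begin{equation}
 X=g^2\sup_{n\in\cH}\big\{2\langle w,n\rangle
 -\langle n,(1+\cK)n\rangle\big\}\ ,
\label{eq:var}
\end{equation}
as one sees by minimizing $\|e-gVn\|^2$. Every trial function therefore
gives a rigorous upper bound on $Z$.

The number $X$ is the expectation value of a projector, and lies between
zero and one for every amplitude. It depends only on $\mu^2$, $g^2$ and
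the left-hand cut. Once these are given, the inelasticity, the other
poles and the Castillejo-Dalitz-Dyson (CDD) poles~\cite{CDD} play no
role. Without a left-hand cut $X=X_W$. In that case Eq.~(\ref{eq:XW}) is
the largest value of $Z$ which any admissible field can have, whatever
the binding energy.

The bound also applies to the total elementarity $\sum_i(z^{(i)})^2$ of
several orthonormal fields. Indeed, their normalized combination with
coefficients proportional to $z^{(i)}$ is admissible and has this value
of $Z$.

The dimension $N$ of $\cN$ counts the independent elementary fields that
the amplitude can accommodate. For $N\ge2$ the unit vectors of $\cN$
already cover the interval (\ref{eq:main}), and no decoupled state is
needed. For $N=1$ a value below $1-X$ arises only when part of the
spectral weight is invisible in the channel.

\subsection{Equivalent Yukawa representation}

Each admissible field gives a representation of the same amplitude by an
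elementary particle and a direct interaction. We use the classical
decomposition~\cite{Ida,KL}
\begin{equation}
 T=T_d+\Gamma\Delta\Gamma\ ,\qquad \Gamma=F/\Delta\ ,
\label{eq:decomp}
\end{equation}
and check that the direct amplitude $T_d$ is physically acceptable.

Since $F$ and $\Delta$ have no left-hand cut, $T_d$ has the same
left-hand cut as $T$. The pole at $\mu_b^2$ cancels in $T_d$ if
$z_b\ne0$. The propagator has no complex zeros. At a zero below the
threshold $T_d$ has the residue $-F^2/\Delta'\ge0$, so that no ghost
appears. On the cut, $\im\Delta=-\rho r$ gives
\begin{equation}
 1-2i\rho T_d=\Big(S-\frac{F^2}{r}\Big)
 +\frac{F^2}{r}\,\frac{\Delta^*}{\Delta}
\end{equation}
where $r>0$, and $T_d=T$ where $r=0$. Equation (\ref{eq:gram}) implies
$|S-F^2/r|\le1-|F|^2/r$. Hence $|1-2i\rho T_d|\le1$, with equality in
the elastic interval. Every value in Eq.~(\ref{eq:main}) is thus
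realized with a unitary direct amplitude and unchanged exchange forces.

\section{Resonant and virtual states}
\label{sec:res}

Suppose that $T$ continues through the elastic interval to the second
sheet, $T_\II^{-1}=T^{-1}+2i\rho$, and has a simple pole
$T_\II\simeq g^2/(s-s_R)$ with $\im s_R<0$. In the elastic interval
$F(x+i0)=S\,F(x-i0)$, and the discontinuity of $\Delta$ is
$-2i\rho|F|^2$. The continued functions are
therefore~\cite{Moussallam,CGL}
\begin{equation}
 F_\II=(1-2i\rho T_\II)F\ ,\quad
 \Delta_\II=\Delta-2i\rho FF_\II\ .
\end{equation}
As in Ref.~\cite{NH}, $Z$ is the residue of the propagator at the pole.
With $\rho_R=\rho(s_R)$ it is
\begin{equation}
 Z=\zeta^2\ ,\qquad \zeta=-2i\rho_R\,g\,F(s_R)\ .
\label{eq:Zres}
\end{equation}

We extend the scalar products bilinearly to complex vectors. Equation
(\ref{eq:DR}) then reads $F(s)=\langle k_s,\Phi\rangle$, where
\begin{equation}
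 k_s=\Big(\frac{g_b}{s-\mu_b^2}\ ,\ \frac{j(x)}{s-x}\Big)\ .
\end{equation}
We show in Appendix~\ref{sec:app} that
\begin{align}
 \langle k_s,k_{s'}\rangle&=-\frac{T_r(s)-T_r(s')}{s-s'}\ ,
\label{eq:kk}\\
 (V^\dagger k_s)(x)&=\frac{T_r(s)+B(x)}{s-x}\equiv u_s(x)\ .
\label{eq:u}
\end{align}
The kernel $R(s,s')=\langle k_s,(1-P)k_{s'}\rangle$ is thus
\begin{equation}
 R(s,s')=-\frac{T_r(s)-T_r(s')}{s-s'}
 -\langle u_s,(1+\cK)^{-1}u_{s'}\rangle\ .
\label{eq:R}
\end{equation}
It is the reproducing kernel of the admissible form factors, that is,
the sum of $F(s)F(s')$ over an orthonormal basis of $\cN$.

Now $\zeta=\langle p,\Phi\rangle$ with $p=-2i\rho_Rg(1-P)k_{s_R}$. We
define
\begin{align}
 W&=\langle p,p\rangle=-4\rho_R^2g^2R(s_R,s_R)\ ,\nonumber\\
 I&=\langle p^*,p\rangle=4|\rho_R^2g^2|\,R(s_R^*,s_R)\ .
\label{eq:WI}
\end{align}
Let $2\theta$ be the phase of $W$, and write $e^{-i\theta}p=p_1+ip_2$.
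The real vectors $p_1,p_2\in\cN$ are orthogonal, and their lengths
satisfy $A_1^2-A_2^2=|W|$ and $A_1^2+A_2^2=I$. As $\Phi$ runs over the
unit ball, $\zeta$ fills the ellipse with the semiaxes $A_1$, $A_2$ and
the foci $\pm\sqrt W$,
\begin{equation*}
 |\zeta-\sqrt W|+|\zeta+\sqrt W|\le2A_1\ .
\end{equation*}
Squaring this inequality gives $2|Z|+2|W|+2|Z-W|\le2(I+|W|)$.

This is our second result. {\em For a resonance, the set of values of
$Z$ over all admissible fields is exactly}
\begin{equation}
 |Z|+|Z-W|\le I\ .
\label{eq:ellipse}
\end{equation}
It is a filled ellipse with the foci $0$ and $W$. The derivation holds
also for a virtual state. There $\rho_R^2$, $g^2$ and $F(s_R)$ are real,
so that $I=|W|$ and the ellipse reduces to the real segment between $0$
and $W$.

We can again eliminate the right-hand cut, provided that $B$ is analytic
along the path to $s_R$. The pole and its residue fix the first-sheet
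amplitude at $s_R$,
\begin{equation*}
 \frac1{T(s_R)}=-2i\rho_R\ ,\qquad
 -\frac{T'(s_R)}{T(s_R)^2}=\frac1{g^2}-2i\rho'(s_R)\ .
\end{equation*}
Using $T_r=T-B$ we obtain $u_{s_R}=T(s_R)\,h$, where
\begin{equation}
 h(x)=\frac{1+2i\rho_R\,[B(s_R)-B(x)]}{s_R-x}\ .
\end{equation}
Substitution into Eqs.~(\ref{eq:R}) and (\ref{eq:WI}) yields, for a
resonance,
\begin{align}
 W=1-g^2\Big\{&2i\rho'(s_R)+4\rho_R^2B'(s_R)\nonumber\\
 &+\langle h,(1+\cK)^{-1}h\rangle\Big\}\ ,\label{eq:W}\\
 I=|g^2|\Big\{&\frac{4|\rho_R|^2\im B(s_R)-2\re\rho_R}{\im s_R}
 \nonumber\\
 &-\langle h^*,(1+\cK)^{-1}h\rangle\Big\}\ .\label{eq:I}
\end{align}
The ellipse is therefore determined by the pole, its residue and the
left-hand cut.

Without a left-hand cut, $\langle h,h\rangle=-G'(s_R)$ and
$\langle h^*,h\rangle=-\im G(s_R)/\im s_R$. With $G_\II=G-2i\rho$ we
then have
\begin{equation}
 W=1+g^2G_\II'(s_R)\ ,\quad
 I=|g^2|\,\frac{\im G_\II(s_R)}{\im s_R}\ .
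\label{eq:WI0}
\end{equation}
The complex elementarity used in Refs.~\cite{HJH,SHJ} is thus one focus
of the allowed region, and the value $Z=0$ of Ref.~\cite{NH} is the
other.

\section{The condition $Z=0$}
\label{sec:zero}

The value $Z=0$ belongs to the allowed set for every pole. The
meaningful question is when it is the only value. In this section we
assume that $\eta$ is continuous. We also assume that $\delta$ is
uniformly H\"older continuous in $\ln s$ and has a finite limit, with
$\delta(s_0)=0$. We use the Omn\`es function~\cite{Omnes}
\begin{equation}
 \Omega(s)=\exp\Big[\frac s\pi\int\frac{\delta(x)\,dx}{x(x-s)}\Big]\ ,
\end{equation}
and put $D(s)=\prod_b(s-\mu_b^2)/\Omega(s)$. The function $\Omega$ is
continuous up to the cut and has no zeros. On the cut
$D=|D|e^{-i\delta}$, and at infinity
\begin{equation}
 |D(s)|=|s|^{\nu+o(1)}\ ,\qquad \nu=n_B+\frac{\delta(\infty)}\pi\ ,
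\end{equation}
where $n_B$ is the number of the poles $\mu_b^2$. Levinson's theorem
without CDD poles is the statement $\nu=0$.

For an admissible field the product $FD$ has no poles, and
Eq.~(\ref{eq:Fphi}) gives
\begin{equation}
 \im(FD)=|D|\sqrt{\tfrac{1-\eta}2}\ \Phi_-\ .
\label{eq:ImFD}
\end{equation}
The Schwarz inequality gives $|G_y(s)|\le C|\im s|^{-1/2}$. We shall
also use the fact that an entire function bounded by
$C(1+|s|)^l/|\im s|$ is a polynomial. This follows from the maximum
principle on the circle $|s|=L$, after multiplication by $s^2-L^2$.

\subsection{Elastic amplitude}

Let $\eta=1$ at all energies. Then $FD$ has equal, locally square
integrable boundary values on the two sides of the cut. It is entire,
and hence a real polynomial $Q$.

Conversely, if $F=Q/D$ is square integrable on the cut, then
$\deg Q-\nu\le-1/2$. Such an $F$ vanishes at infinity and satisfies
Eq.~(\ref{eq:DR}). Therefore $N$ is the number of integers $l\ge0$ for
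which
\begin{equation}
 \int^\infty\frac{x^{2l}\,dx}{|D(x)|^2}<\infty\ .
\end{equation}
For an integer $\nu$ this is $N=\max(\nu,0)$, in accordance with the
classical relation between CDD poles and elementary
particles~\cite{Vaughn,Ida,KL}.

If $N=0$, every admissible field has $F=0$, and $Z=0$ at all poles. If
$N\ge1$, a multiple of $1/D$ is admissible. It has a pole at each
$\mu_b^2$ and no zeros, so that it gives $Z\ne0$ at all poles.

\subsection{Inelastic amplitude}

Now let $\eta<1$ somewhere, and choose a closed interval on which
$\eta<1$. For a real smooth function $\chi$ supported in this interval
we put
\begin{equation}
 F(s)=\frac1{D(s)}\int\frac{\chi(x)\,dx}{x-s}\ .
\end{equation}
If sufficiently many moments of $\chi$ vanish, $F$ decreases fast enough
to be square integrable and to satisfy Eq.~(\ref{eq:DR}). By
Eq.~(\ref{eq:ImFD}), $\Phi_-$ is bounded and supported in the interval,
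while $\Phi_+^2\le2|F|^2$. Hence $\Phi\in\cN$, and $N=\infty$.

Moreover, $1/(x-s)$ is not a polynomial in $x$. We can therefore choose
$\chi$ so that the integral does not vanish at a prescribed $\mu_b^2$ or
$s_R$. The corresponding $Z$ is nonzero.

Combining the two cases, we obtain our third result. {\em A pole has
$Z=0$ for every admissible field if and only if}
\begin{equation}
 \eta\equiv1\quad\text{and}\quad
 \int^\infty\frac{dx}{|D(x)|^2}=\infty\ .
\label{eq:crit}
\end{equation}
For an integer $\nu$ the second condition is $\nu\le0$. The criterion
does not refer to the particular pole. Either all bound states,
resonances and virtual states considered here are forced to be
composite, or none of them is.

Any inelasticity thus removes the necessity of $Z=0$, but a weak one
allows only a small $Z$. To see this, let $\nu<1/2$. The Cauchy integral
of Eq.~(\ref{eq:ImFD}) then converges. Its difference from $FD$ is an
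entire function with the bound stated above, and vanishes at infinity
along the imaginary axis. Hence the difference is zero, and at a bound
state
\begin{equation*}
 gzD'(\mu^2)=\int[dx]\,\frac{|D|}{\rho\,(x-\mu^2)}
 \sqrt{\tfrac{1-\eta}2}\ \Phi_-\ .
\end{equation*}
The Schwarz inequality and $\int[dx]\,\Phi_-^2\le1-Z$ give
$Z\le J/(1+J)$, where
\begin{equation}
 J=\frac1{2\pi g^2D'(\mu^2)^2}
 \int dx\,\frac{(1-\eta)\,|D|^2}{\rho\,(x-\mu^2)^2}\ .
\label{eq:J}
\end{equation}
This is a quantitative form of the compositeness condition.

\section{Multiple interpretations and their limits}
\label{sec:multi}

\subsection{Demonstration in the sigma model}

We apply the results to Eq.~(\ref{eq:loop}) with a constant $v$, or with
the WT interaction
\begin{equation}
 v(s)=-\frac{s-m^2}{f^2}\ ,\qquad m^2<s_0\ .
\end{equation}
In both cases $\im T^{-1}>0$ in the upper half plane. There are no
complex poles on the first sheet, $B$ is a constant and $\cK=0$. Since
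$u_s=T(s)/(s-x)$, Eq.~(\ref{eq:R}) becomes
\begin{equation}
 R(s,s')=T(s)T(s')\,\frac{v(s)^{-1}-v(s')^{-1}}{s-s'}\ .
\end{equation}

For a constant interaction $R=0$. The result $Z=0$ of
Ref.~\cite{Lurie} therefore holds for every admissible field.

For the WT interaction the kernel factorizes, $R(s,s')=F(s)F(s')$, with
$F=fT/(s-m^2)$. Thus $N=1$. The propagator of the normalized field is
\begin{equation}
 \Delta=\frac1{s-m^2}+\frac{f^2T}{(s-m^2)^2}
 =\frac1{s-m^2+f^2/G}\ .
\label{eq:DeltaL}
\end{equation}
Indeed, this function is regular at $s=m^2$, falls as $1/s$, has
$\im\Delta=-\rho|F|^2$, and has the required residues. At a bound state
\begin{equation}
 Z_{\max}=\frac{f^2g^2}{(\mu^2-m^2)^2}=1+g^2G'(\mu^2)>0\ .
\end{equation}
At a resonance $I=|W|$, and the ellipse reduces to the segment from $0$
to $W=f^2g^2/(s_R-m^2)^2$.

We can now classify the three $s$-channel representations of
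Ref.~\cite{NH}. Let $m_\fic$ be the bare mass and $M=m_\fic^2-m^2$. The
``linear'' model has the self-energy $M^2G/(f^2-MG)$, which equals
$-M-f^2/G+O(1/M)$. Its propagator tends to Eq.~(\ref{eq:DeltaL}) for
$m_\fic\to\infty$, so that this model attains the extreme value of $Z$.

The ``Yukawa'' model has a vertex proportional to $\sqrt{s-m^2}$. Its
form factor has a branch point at $s=m^2$, and violates condition 3). In
the ``nonlinear'' model $\Delta=-1/(f^2T+M)$ does not fall as $1/s$, and
violates condition 1). The two representations with $Z\to0$ are
legitimate rewritings of the amplitude, but neither uses a local
canonical field. The value $Z=0$ is forced for the constant interaction,
and is only a possible choice for the WT interaction.

\subsection{Cut-off dependence}
\label{sec:cutoff}

Phenomenological vertices often contain a multipole cut-off. Let us
therefore allow additional terms
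$\sum_{l=1}^k a_l/(s+\Lambda^2)^l$ in Eq.~(\ref{eq:DR}), with arbitrary
real $a_l$ and $-\Lambda^2$ below all $\mu_b^2$.

This case also covers a local operator $O$ which cannot be normalized
canonically, such as a quark current. We divide its form factor by
$(s+\Lambda^2)^k$ and its spectral function by $(s+\Lambda^2)^{2k}$,
with $k$ large enough for convergence. Then $Z$ is the share of the pole
in the corresponding moment of the spectral function.

The left-hand side of Eq.~(\ref{eq:defect}), which is $V^\dagger\Phi$,
may now be any combination of the functions $(x+\Lambda^2)^{-l}$. Let
$\cH_k\subset\cH$ be the subspace orthogonal to these $k$ functions. The
condition on $\Phi$ is then that it be orthogonal to $V\cH_k$. The
argument of Sec.~\ref{sec:range} applies without change, and the exact
range is
\begin{equation}
 0\le Z\le1-X^{(k)}\ ,
\end{equation}
where $X^{(k)}$ is given by Eq.~(\ref{eq:var}) with $n$ restricted to
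$\cH_k$. Clearly $X\ge X^{(1)}\ge X^{(2)}\ge\cdots$. For example,
without a left-hand cut,
\begin{equation}
 X^{(1)}=X_W-\frac{g^2}{|G'(-\Lambda^2)|}
 \bigg[\frac{G(\mu^2)-G(-\Lambda^2)}{\mu^2+\Lambda^2}\bigg]^2 .
\end{equation}
The correction vanishes as $(\ln\Lambda)^2/\Lambda^2$ for a large
cut-off.

At a fixed $\Lambda$, in contrast, $X^{(k)}\to0$ for $k\to\infty$, under
the regularity assumptions of Sec.~\ref{sec:zero}. To prove this,
consider
\begin{equation}
 F(s)=\frac{g}{s-\mu^2}\,\frac{\Omega(s)}{\Omega(\mu^2)}
 \bigg(\frac{\mu^2+\Lambda^2}{s+\Lambda^2}\bigg)^k\ .
\end{equation}
For large $k$ it satisfies the modified dispersion relation, with $z=1$,
no other bound-state pole, $\Phi_-=0$ and $\Phi_+^2\le2|F|^2$. On the
cut the ratio in parentheses is at most
$(\mu^2+\Lambda^2)/(s_0+\Lambda^2)<1$. The continuum weight therefore
tends to zero, and $Z\to1$ after normalization.

Every value $0\le Z<1$ is thus reached if the order of the cut-off is
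unrestricted. This is the precise sense in which $Z$ is arbitrary. All
the freedom beyond Eq.~(\ref{eq:main}) comes from the singularities
which are put into the vertex.

\section{Weakly bound system}
\label{sec:weak}

Finally we compare $X$ with $X_W$. We take equal masses, and suppose
that $B$ is given by a once-subtracted dispersion integral over a real
left-hand cut $L$, with $\im T$ bounded at infinity. Inserting this
integral into Eq.~(\ref{eq:VV}) gives
\begin{equation}
 \langle n,\cK n\rangle=\frac1\pi\int_Ldt\,\im T(t)\,G_n(t)^2\ .
\label{eq:KL}
\end{equation}
In our convention an attractive exchange has $\im T>0$ on $L$. We choose
$n$ proportional to $w$ in Eq.~(\ref{eq:var}) and optimize its
coefficient. The result is the explicit bound
\begin{gather}
 Z\le1-X\le1-\frac{X_W}{1+\lambda}\ ,\label{eq:lambda}\\
 \lambda=\frac1{\pi|G'(\mu^2)|}\int_Ldt\,\im T(t)
 \bigg[\frac{G(t)-G(\mu^2)}{t-\mu^2}\bigg]^2 .\nonumber
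\end{gather}
Here $1+\lambda=\|Vw\|^2/\|w\|^2>0$. If $\im T\le0$ on $L$, then
$\lambda\le0$, and Eq.~(\ref{eq:XW}) remains a rigorous upper bound on
$Z$. If $\im T\ge0$ on $L$, then $\cK\ge0$ and
\begin{equation}
 \frac{X_W}{1+\lambda}\le X\le X_W\ .
\end{equation}
A value $X_W>1$ therefore requires an attractive part of the left-hand
cut.

For a single left-hand pole, $B=-\beta/(s-t)$ with $\beta>0$, the
operator $\cK$ has rank one and
\begin{equation}
 X=X_W-\frac{\beta g^2}{1+\beta|G'(t)|}
 \bigg[\frac{G(\mu^2)-G(t)}{\mu^2-t}\bigg]^2 .
\label{eq:onepole}
\end{equation}
As a check, we evaluate this formula in nonrelativistic kinematics, with
$s-s_0=k^2$ and $\rho=Ck$, for
\begin{equation*}
 S=\frac{(k+i\kappa)(k+i\alpha)}{(k-i\kappa)(k-i\alpha)}\ ,
 \qquad\alpha>\kappa>0\ .
\end{equation*}
This is the effective range amplitude of a deuteron-like state with the
binding momentum $\kappa$. Its two residues give
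\begin{equation*}
 \frac{g^2C}{2\kappa}=\frac{\beta C}{2\alpha}
 =\frac{\alpha+\kappa}{\alpha-\kappa}=X_W>1\ .
\end{equation*}
In Eq.~(\ref{eq:onepole}) we have $|G'(t)|=C/(2\alpha)$, and the squared
bracket is $C^2/(\kappa+\alpha)^2$. We find $X=1$ exactly, which agrees
with the value obtained for this amplitude in Ref.~\cite{Li}.

Now let the bound state approach the threshold, so that $|G'(\mu^2)|$
diverges as $1/\kappa$. If the left-hand cut stays at a finite distance
with a bounded strength, then $\lambda=O(\kappa)$. From the definition
of the residue,
\begin{equation*}
 \frac1{X_W}=1+\frac{(T^{-1}+G)'(\mu^2)}{|G'(\mu^2)|}\ .
\end{equation*}
Hence $X_W=1+O(\kappa)$ if the numerator, which measures the effective
range, stays bounded. Equation (\ref{eq:lambda}) then gives
$Z=O(\kappa)$. The vanishing of $Z$ at the threshold is known in
individual models~\cite{NH,Hyodo}. Here it holds uniformly over all
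admissible fields, with an explicit bound at finite binding energy.

\section{Summary and discussions}
\label{sec:summary}

We have determined how far the elementarity can vary when the scattering
amplitude is held fixed. For a bound state the allowed set is the
interval (\ref{eq:main}), and for a resonance it is the ellipse
(\ref{eq:ellipse}). Both are fixed by the pole, its residue and the
left-hand cut. They shrink to the point $Z=0$ precisely under the
condition (\ref{eq:crit}). The constant $Z$ remains a property of a
chosen field, as stressed in Ref.~\cite{NH}. Its range, however, is a
property of the on-shell amplitude.

The bounds hold in any theory which satisfies conditions 1)--3). They
cannot be improved by using these conditions and the whole partial wave,
since every allowed value is attained and has the Yukawa representation
(\ref{eq:decomp}). We have not constructed a complete crossing-symmetric
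field theory for each value. Conditions on other partial waves or on
multiparticle form factors may narrow the range further.

We have treated one spinless channel explicitly, and all the others
through the inelasticity. Anomalous thresholds, spin, and poles on the
sheets of heavier channels are left for future study. An application to
an observed state, such as the $\sigma(500)$, requires its left-hand cut
as input. With this input the problem is reduced to one linear integral
equation, and Eq.~(\ref{eq:var}) gives bounds for a bound state even
before that equation is solved.

\appendix

\section{Scalar products in the two-particle subspace}
\label{sec:app}

Here we derive Eqs.~(\ref{eq:VV}), (\ref{eq:kk}) and (\ref{eq:u}). We
introduce the positive measure
\begin{equation*}
 d\tau(t)=\sum_bg_b^2\,\delta(t-\mu_b^2)\,dt+j\cdot j\,[dt]\ .
\end{equation*}
On the cut its density $-\im T/\pi$ is bounded. Equation (\ref{eq:Tr})
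becomes
\begin{equation}
 T_r(s)=\text{const}+\int d\tau(t)
 \Big(\frac1{s-t}+\frac{t}{1+t^2}\Big)\ .
\label{eq:tau}
\end{equation}
Since $\langle k_s,k_{s'}\rangle=\int d\tau(t)/[(s-t)(s'-t)]$,
Eq.~(\ref{eq:kk}) follows at once.

As $V$ is bounded, it suffices to consider a smooth $n$ with compact
support in $(s_0,\infty)$. Put $d(t)=\re G_n(t)$ for real $t$. On the
cut $\re G_n^2=d^2-\rho^2n^2$. Equations (\ref{eq:cj}) and (\ref{eq:V})
therefore give
\begin{equation}
 \|Vn\|^2=\|n\|^2+\int d\tau\,\re G_n^2+2\int[dx]\,n\,d\,\re T\ .
\label{eq:norm}
\end{equation}
The function $G_n^2$ is analytic off the support of $n$, has the
imaginary part $-2\rho nd$, and is $O(s^{-2})$ at infinity. By Cauchy's
theorem,
\begin{equation*}
 G_n(s)^2=2\int\frac{[dx]\,n\,d}{s-x}\ ,\qquad\int[dx]\,n\,d=0\ .
\end{equation*}
The second relation allows us to insert the subtraction terms of
Eq.~(\ref{eq:tau}). Interchanging the integrations, we obtain
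\begin{equation}
 \int d\tau\,\re G_n^2=-2\int[dx]\,n\,d\,\re T_r\ .
\label{eq:cancel}
\end{equation}
To justify the interchange, split $d\tau$ into its part on a bounded
neighborhood of the support of $n$ and the remainder. For the first part
it is the antisymmetry of the Hilbert transform. For the remainder the
subtracted integrals converge absolutely.

With $\re T=\re T_r+B$, Eqs.~(\ref{eq:norm}) and (\ref{eq:cancel})
combine to
\begin{align*}
 \|Vn\|^2-\|n\|^2&=2\int[dx]\,n\,d\,B\\
 &=\int[dx][dx']\,n(x)n(x')\frac{B(x)-B(x')}{x-x'}\ .
\end{align*}
In the last step we have symmetrized the principal value integral. This
proves Eq.~(\ref{eq:VV}).

Similarly, Eq.~(\ref{eq:cj}) gives
\begin{equation}
 \langle k_s,Vn\rangle=\int\frac{d\tau(t)\,d(t)}{s-t}
 +\int\frac{[dx]\,n\,\re T}{s-x}\ .
\label{eq:kV}
\end{equation}
By partial fractions,
\begin{equation*}
 \frac{d(t)}{s-t}=\frac{G_n(s)}{s-t}
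 -\text{P}\!\!\int\frac{[dx]\,n(x)}{(x-t)(s-x)}\ .
\end{equation*}
The subtraction terms of Eq.~(\ref{eq:tau}) can be added to both
$1/(s-t)$ and $1/(x-t)$ on the right-hand side, because they cancel in
the difference. With the same interchange as before, the first term of
Eq.~(\ref{eq:kV}) becomes
\begin{equation*}
 T_r(s)G_n(s)-\int\frac{[dx]\,n\,\re T_r}{s-x}\ .
\end{equation*}
Adding the second term, we find
\begin{equation*}
 \langle k_s,Vn\rangle=\int[dx]\,n(x)\,\frac{T_r(s)+B(x)}{s-x}\ ,
\end{equation*}
which is Eq.~(\ref{eq:u}).

\end{document}
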